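\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\ol}{\overline}
\newcommand{\ant}{\mathrm{ant}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\MT}{\mathrm{MT}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dv}{div}

\title[Unitary connections and the arithmetic Atiyah class]
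{Unitary connections and the arithmetic Atiyah class\\
on smooth varieties over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bost and K\"unnemann proved that a line bundle with connection on a smooth
projective variety over a number field is torsion as soon as its monodromy is
unitary at one place. We strengthen this theorem in three directions, using the
analytic subgroup theorem.

First we give a sharp lower bound for the rank, modulo algebraic numbers, of the
group of absolute values of the monodromy. Then we describe the hermitian line
bundles with vanishing arithmetic Atiyah class on an arbitrary smooth variety.
The finiteness theorem of Bost and K\"unnemann holds exactly for the varieties
without non-constant regular functions.

In higher rank, a unitary algebraic connection can have infinite monodromy. For
a class of connections attached to abelian schemes, we show that this cannot
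happen when the metric is algebraic at one point.

The last section is conditional on a form of the period conjecture. It extends
this result to all Gauss--Manin connections, and computes the transcendence
degree of the unitary connection on an algebraic line bundle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\noindent{\bf 0.1.}
Let $K$ be a number field, $\Sigma$ a non-empty set of complex embeddings of $K$
closed under conjugation, and $\pi:X\to\Spec K$ a smooth geometrically connected
variety. In \cite{BK}, Bost and K\"unnemann attach an \emph{arithmetic Atiyah
class} to every hermitian vector bundle $\ol E$ on $X$. By construction, it is
zero exactly when $E$ has an algebraic connection $\nabla$ over $K$ such that
$\nabla_\sigma+\ol\partial$ is unitary for all $\sigma\in\Sigma$. On line
bundles it defines a homomorphism
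\[
\hat c_1^H:\widehat{\Pic}(X)\longrightarrow
\widehat{\rm Ext}^1_X(\cO_X,\Omega^1_{X/K}).
\]
Their main theorem \cite[\S3]{BK} has two equivalent forms, both for
\emph{projective} $X$.

\smallskip\noindent{\bf BK1}: \emph{a line bundle with connection over $X$ whose
monodromy is unitary at one embedding is torsion.}

\smallskip\noindent{\bf BK2}: \emph{the group
$\ker\hat c_1^H/\pi^*\widehat{\Pic}(\Spec K)$ is finite.}

\smallskip
The hypothesis of {\bf BK1} involves all loops, the variety is projective, and
the rank is one. We consider these three restrictions in turn.

\medskip\noindent{\bf 0.2.}
Let $(L,\nabla)$ be a line bundle with integrable connection on any smooth
variety $X$ over $\Qb\subset\C$, with monodromy
$\rho:H_1(X(\C),\Z)\to\C^*$. On a dense open subset, its connection form is the
pull-back of an invariant form on a commutative algebraic group. We call
\emph{genus} of $(L,\nabla)$ the least possible dimension of the abelian part of
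such a group. On a projective variety, genus zero means torsion. The following
statement therefore contains {\bf BK1}.

\smallskip\noindent{\bf A}: \emph{if $(L,\nabla)$ has genus $g$, the numbers
$|\rho(\gamma)|$ generate a group of rank at least $g$ modulo algebraic
numbers.}

\smallskip
This bound is attained for every $g$. It comes from an exact formula (Theorem
\ref{thA}), according to which the only obstruction to rank $2g$ is an abelian
variety defined over the reals. For example, let $X$ be projective, with a simple
Albanese variety that is not isogenous to its complex conjugate. If
$|\rho(\gamma)|$ is algebraic for a \emph{single} non-torsion class $\gamma$,
then $(L,\nabla)$ is torsion.

\medskip\noindent{\bf 0.3.}
In Section \ref{secB} we remove projectivity, with no assumption on the
singularities of $\nabla$ at infinity.

\smallskip\noindent{\bf B1}: \emph{the monodromy of $(L,\nabla)$ is unitary if and
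only if a positive power of $(L,\nabla)$ is isomorphic to
$(\cO_X,\,d+df+\sum a_j\dlog u_j)$, where $f$ is a regular function, the $u_j$ are
units, and the $a_j$ are real algebraic numbers.}

\smallskip
In particular $L$ is always torsion. This determines $\ker\hat c_1^H$ for every
smooth $X/K$ (Theorem \ref{thker}), and gives the exact range of {\bf BK2}.

\smallskip\noindent{\bf B2}: \emph{the group
$\ker\hat c_1^H/\pi^*\widehat{\Pic}(\Spec K)$ is finite if and only if
$\Gamma(X,\cO_X)=K$.}

\smallskip
The open case also gives new information on projective varieties: independent
line bundles have obstruction classes that are linearly independent over the real
algebraic numbers (Corollary \ref{corlin}).

\medskip\noindent{\bf 0.4.}
In higher rank, unitary algebraic connections can have infinite monodromy. In
rank one, however, a flat metric can always be rescaled to take algebraic values
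on a given fiber. This suggests the following extension of {\bf BK1}.

\smallskip\noindent{\bf R}: \emph{let $(E,\nabla)$ be an integrable connection on
a smooth projective variety over $\Qb$. If its monodromy preserves a positive
definite hermitian form with algebraic coefficients on the fiber at some algebraic
point, then the monodromy is finite.}

\smallskip
In Section \ref{secR} we prove {\bf R} for the rank two eigenbundles of a CM field
acting on an abelian scheme, and for self-dual eigenbundles of any rank with
irreducible connected monodromy. These include classical unitary connections with
infinite monodromy.

The other statement one would like to have concerns fields of definition. Write
$B_L$ for the identity component of the Zariski closure of the subgroup generated
by $L$ in the Picard scheme.

\smallskip\noindent{\bf T}: \emph{if $X$ is smooth and projective, $(X,L,\nabla)$
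is defined over a subfield $k$ of $\C$, and $\nabla$ is unitary, then the
transcendence degree of $k$ is at least $\dim B_L$.}

\smallskip
The case of transcendence degree zero is {\bf BK1}. We prove neither {\bf R} nor
{\bf T} in general. In Section \ref{secP} we obtain {\bf R} for Gauss--Manin
connections, and {\bf T} for $X$ and $L$ defined over $\Qb$, assuming a consequence
{\bf P} of Grothendieck's period conjecture. A period theorem of this type has
recently been announced \cite{OAI}; see \cite[\S4.2]{Xi} for a form in which it has
been used. We have checked neither its proof nor its exact scope, and we keep
{\bf P} as a hypothesis. Sections 1 to 4 are unconditional.

\medskip\noindent{\bf 0.5.}
Special cases of {\bf BK1} are due to Bertrand \cite{Be95,Be98}. For differentials
of the third kind with integral residues on a curve, {\bf B1} is the criterion
that Scholl \cite{Sc} derived from a theorem of Waldschmidt. When $X$ is projective
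and $\rho$ itself takes algebraic values, the torsion conclusion is due to Simpson
\cite{Si}. The closest precedent that we know for Section \ref{secR} is the work of
Wolfart and W\"ustholz on covering radii \cite{WW}. Geometric finiteness statements
related to {\bf T} are studied in \cite{CMZ,JS}.

We take from \cite{BK} the idea of working on the product of a group with its
complex conjugate. In place of the Schneider--Lang theorem we use W\"ustholz's
analytic subgroup theorem \cite{Wu}. Lemmas \ref{lemBaker} and \ref{lemlin} are, in
substance, instances of the description of linear relations between $1$-periods by
Huber and W\"ustholz \cite{HW}; we include direct proofs. We introduce no new
transcendence method.

Varieties are separated and, unless stated otherwise, connected and defined over
$\Qb$. Their homology is that of their complex points.

\section{Line bundles with connections and commutative algebraic groups}

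\subsection{Commutative algebraic groups}

\subsubsection{}\label{ant}
Let $G$ be a connected commutative algebraic group. It is an extension
\[
0\longrightarrow G_\aff\longrightarrow G\stackrel{q}{\longrightarrow}A_G
\longrightarrow0
\]
of an abelian variety by a group $G_\aff\simeq\G_a^a\times\G_m^b$. By Rosenlicht's
decomposition (see \cite{Br}), $G$ has a connected subgroup $G_\ant$ with no
non-constant regular functions such that $G=G_\aff\cdot G_\ant$. Hence:
\begin{enumerate}
\item[(i)] a homomorphism from $G$ to an affine group is trivial on $G_\ant$;
\item[(ii)] under a homomorphism to an abelian variety, $G$ and $G_\ant$ have the
same image.
\end{enumerate}

We identify $H_1(G,\Z)$ with the kernel of $\exp_G$, and invariant $1$-forms with
linear forms on $\Lie G$, so that $\int_\gamma\omega=\omega(\gamma)$. Given such a
form $\omega$, there is a largest connected algebraic subgroup $G(\omega)$ whose Lie
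algebra is killed by $\omega$. We put
\[
N(G,\omega):=q(G(\omega))\subset A_G .
\]

\subsubsection{}\label{uve}
Let $B^\#$ be the universal vector extension of an abelian variety $B$. Then
$H_1(B^\#,\Z)=H_1(B,\Z)$, and the induced map $H_1(B,\C)\to\Lie B^\#_\C$ is an
isomorphism. The vector subgroup corresponds to $F^0H_1(B,\C)$, and the maximal
compact subgroup is $H_1(B,\R)/H_1(B,\Z)$. See \cite[Appendix B]{BK}.

\subsubsection{}
For a variety $Y$, let $Y^c$ be its base change by complex conjugation, and
$y\mapsto y^c$ the antiholomorphic bijection $Y(\C)\to Y^c(\C)$. We use the same
notation for tangent vectors and forms. Thus $\omega^c(u^c)=\ol{\omega(u)}$.

\subsection{The genus of a connection}

Let $(L,\nabla)$ be a line bundle with integrable connection on a smooth variety
$X$. A \emph{presentation} of $(L,\nabla)$ consists of a trivializing section $s$
of $L$ on a dense open subset $U$, a morphism $\varphi:U\to G$ to a connected
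commutative algebraic group, and an invariant form $\omega$ on $G$, such that
\[
\nabla s=s\otimes\varphi^*\omega .
\]
The next lemma is classical; compare \cite{Se,FW}.

\begin{lemma}
Every $(L,\nabla)$ has a presentation.
\end{lemma}

\begin{proof}
Choose $U$ affine with a trivializing section $s$, and write
$\nabla s=s\otimes\theta$. The form $\theta$ is closed. The semi-abelian Albanese
morphism $U\to S$ induces an isomorphism on $H^1_{\rm dR}$. Put
$S^\#=S\times_{A_S}A_S^\#$. By \ref{uve}, a basis of $H_1(S^\#,\Z)$ is a basis of
$\Lie S^\#_\C$. So the invariant forms on $S^\#$ map isomorphically onto
$H^1_{\rm dR}(S^\#)=H^1_{\rm dR}(S)$.

As $U$ is affine and $S^\#\to S$ is a torsor under a vector group, the Albanese
morphism lifts to $a:U\to S^\#$. Hence $\theta=a^*\eta+df$, with $\eta$ invariant
and $f\in\cO(U)$. Take $G=S^\#\times\G_a$ and $\varphi=(a,f)$.
\end{proof}

The \emph{genus} $g$ of $(L,\nabla)$ is the minimum of $\dim A_G$ over all
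presentations. We may translate $\varphi$ so that its image contains $0$, and then
replace $G$ by the subgroup generated by this image. This does not increase
$\dim A_G$. A presentation so normalized, with $\dim A_G=g$, is called
\emph{minimal}.

\begin{lemma}\label{lemmin}
For a minimal presentation, $N(G,\omega)=0$. Moreover $A_G$ is a quotient of the
Albanese variety of a smooth projective model of $X$, and $q\circ\varphi$ extends to
a morphism $\alpha:X\to A_G$ which is surjective on $H_1(\,\cdot\,,\Q)$.
\end{lemma}

\begin{proof}
The form $\omega$ descends to $G/G(\omega)$. This gives a presentation whose abelian
part has dimension $g-\dim N(G,\omega)$, so $N(G,\omega)=0$.

A rational map from a smooth variety to an abelian variety is a morphism. Hence
$q\circ\varphi$ extends to $X$, and to a smooth projective compactification $\ol U$
of an affine open subset of $U$. Its image generates $A_G$, so the Albanese variety
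of $\ol U$ surjects onto $A_G$. Finally, the inclusion of a dense open subset in a
smooth variety is surjective on $H_1$.
\end{proof}

\subsection{Connections of genus zero}

\begin{lemma}\label{lemres}
Let $f$ and $u_j\neq0$ be rational functions on $X$, and let $a_j\in\Qb$.

\emph{(i)} Let $Y$ be a prime divisor of $X$ with local equation $t$, and let $m$ be
a constant. Suppose that $df+\sum a_j\dlog u_j-m\dlog t$ is regular at the generic
point of $Y$. Then $f$ is regular there, and $m=\sum a_j\ord_Yu_j$.

\emph{(ii)} If all periods of $\sum a_j\dlog u_j$ on a dense open subset vanish,
then this form is zero.
\end{lemma}

\begin{proof}
(i) The form $df-(m-\sum a_j\ord_Yu_j)\,dt/t$ is regular. A pole of $f$ would give
a pole of $df$ of order at least two. So $f$ is regular, and the coefficient of
$dt/t$ vanishes.

(ii) On a smooth projective model the form has logarithmic poles and zero residues.
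It is therefore a global holomorphic form without periods.
\end{proof}

\begin{proposition}\label{prop0}
The connection $(L,\nabla)$ has genus zero if and only if, for some $n\geq1$,
\begin{equation}\label{elem}
(L,\nabla)^{\otimes n}\simeq\Bigl(\cO_X,\ d+df+\sum_j a_j\dlog u_j\Bigr)
\end{equation}
with $f\in\cO(X)$, $u_j\in\cO(X)^*$ and $a_j\in\Qb$. When $\cO(X)=\Qb$, this means
that $(L,\nabla)$ is torsion.
\end{proposition}

\begin{proof}
If \eqref{elem} holds, the connection form of a local section of $L$ is pulled back
from a group $\G_a\times\G_m^b$, so the genus is zero.

Conversely, take a presentation with $G$ affine. Then $\theta=\varphi^*\omega$ is the
sum of an exact form and of a $\Qb$-linear combination of logarithmic differentials.
Choose a basis $1,a_1,\dots,a_k$ of the $\Q$-vector space spanned by $1$ and the
coefficients of this combination. For a suitable $n\geq 1$ we can write
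\[
n\theta=df+\dlog u_0+\sum_{j=1}^k a_j\dlog u_j
\]
with rational functions $f,u_0,\dots,u_k$.

Let $Y$ be a prime divisor of $X$. Since $\nabla$ is regular on $X$, the form
$\theta-\ord_Y(s)\dlog t$ is regular at the generic point of $Y$. By Lemma
\ref{lemres}, $f$ is regular there, and
\[
n\ord_Ys=\ord_Yu_0+\sum_{j=1}^k a_j\ord_Yu_j .
\]
By linear independence, $\ord_Yu_j=0$ for $j\geq1$ and $\ord_Yu_0=n\ord_Ys$. This
holds for all $Y$. Thus $f\in\cO(X)$, the functions $u_1,\dots,u_k$ are units, and
$s^{\otimes n}/u_0$ is a trivialization of $L^{\otimes n}$ which gives \eqref{elem}.
\end{proof}

\section{Transcendence and the absolute value of the monodromy}

\subsection{The rank formula}

Let $\cL\subset\C$ be the $\Qb$-vector space spanned by $1$ and all logarithms of
non-zero algebraic numbers. Let $r(L,\nabla)$ be the rank of the image of
\[
H_1(X,\Z)\longrightarrow\C/\cL,\qquad\gamma\longmapsto\log|\rho(\gamma)| .
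\]
It is at most the rank considered in assertion {\bf A}.

\begin{theorem}\label{thA}
Let $(L,\nabla)$ be a line bundle with integrable connection, of genus $g$, on a
smooth variety $X$ over $\Qb$. Let $\alpha:X\to A:=A_G$ come from a minimal
presentation. There are an abelian variety $A_0$ over $\Qb\cap\R$ and a homomorphism
$\beta:A_{0,\Qb}\to A$ with finite kernel such that, for all $\gamma\in H_1(X,\Z)$,
\[
\log|\rho(\gamma)|\in\cL\iff
\alpha_*\gamma\in\beta_*H_1(A_0(\R)^\circ,\Q).
\]
Consequently
\[
r(L,\nabla)=2g-\dim A_0\ \geq\ g ,
\]
and $r(L,\nabla)=2g$ if $\Hom(A,A^c)=0$.
\end{theorem}

We first determine when a period of an invariant form lies in $\cL$. We then apply
the answer to $G\times G^c$, on which real parts of periods of $G$ become periods.

\subsection{An application of the analytic subgroup theorem}

We use W\"ustholz's theorem in the following form (\cite{Wu}; see also
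\cite[Chapter 6]{HW}).

\begin{theorem}\label{AST}
Let $G$ be a connected commutative algebraic group over $\Qb$ and $W$ a
$\Qb$-subspace of $\Lie G$. Let $u\in W_\C$ satisfy $\exp_G(u)\in G(\Qb)$. Then $G$
has a connected algebraic subgroup $H$ over $\Qb$ with $u\in\Lie H_\C$ and
$\Lie H\subset W$.
\end{theorem}

\begin{lemma}\label{lemBaker}
Let $\omega$ be an invariant form on $G$ and $u\in H_1(G,\Z)$. Then $\omega(u)\in\cL$
if and only if $q_*u\in\Lie N(G,\omega)_\C$.
\end{lemma}

\begin{proof}
Suppose that $q_*u\in\Lie N(G,\omega)_\C$. The image of $u$ in the Lie algebra of
$G/G(\omega)$ is then a period of the affine part of this group. The form $\omega$
descends to the quotient, so $\omega(u)\in2\pi i\,\Qb\subset\cL$.

Conversely, let $\omega(u)=b_0+\sum_{j=1}^kb_j\lambda_j$, with all $b_j$ and
$e^{\lambda_j}$ algebraic. Put $T=\G_a\times\G_m^k$, and let $\eta$ be the linear form
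on $\Lie T$ with coefficients $b_0,\dots,b_k$. Apply Theorem \ref{AST} to $G\times T$,
the kernel of $\omega-\eta$, and the vector $(u,1,\lambda_1,\dots,\lambda_k)$. Let $H$
be the resulting subgroup. By \ref{ant}(i), $H_\ant$ lies in $G\times\{0\}$, and
therefore in $G(\omega)$. By \ref{ant}(ii), the image of $H$ in $A_G$ lies in
$N(G,\omega)$. The complexified Lie algebra of this image contains $q_*u$.
\end{proof}

\subsection{The real structure}

Let $(G,\omega)$ come from a minimal presentation, and put
\[
\tilde G=G\times G^c,\qquad\tilde\omega=\omega+\omega^c,\qquad
\tilde N=N(\tilde G,\tilde\omega)\subset A\times A^c .
\]
The involution $\kappa(a,b^c)=(b,a^c)$ defines models of $\tilde G$ and of
$A\times A^c$ over $\Qb\cap\R$. It satisfies
$\tilde\omega(\kappa v)=\ol{\tilde\omega(v)}$. By maximality,
$\tilde G(\tilde\omega)$ is stable under $\kappa$, and so is $\tilde N$. Hence
$\tilde N=A_{0,\Qb}$ for an abelian variety $A_0$ over $\Qb\cap\R$.

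\begin{lemma}\label{lemfin}
Both projections $\tilde N\to A$ and $\tilde N\to A^c$ have finite kernel.
\end{lemma}

\begin{proof}
As $\kappa$ exchanges the two kernels, it suffices to show that the identity component
$N_1$ of $\tilde N\cap(A\times\{0\})$ is zero. Let $H$ be the identity component of the
inverse image of $N_1$ in $\tilde G(\tilde\omega)$. It surjects onto $N_1$ and lies in
$G\times G^c_\aff$. By \ref{ant}(i), $H_\ant\subset G\times\{0\}$. On this subgroup
$\tilde\omega=\omega$, so $H_\ant\subset G(\omega)$. By \ref{ant}(ii) and Lemma
\ref{lemmin}, $N_1\subset N(G,\omega)=0$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thA}}

Let $\beta:\tilde N\to A$ be the first projection. Represent $\gamma$ by a cycle in $U$,
and put $u=\varphi_*\gamma$ and $v=q_*u=\alpha_*\gamma$. Then
$\rho(\gamma)=e^{-\omega(u)}$, so
\[
-2\log|\rho(\gamma)|=\tilde\omega(u,u^c).
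\]
By Lemma \ref{lemBaker}, this number lies in $\cL$ if and only if $v$ belongs to
\[
\Lambda:=\{v\in H_1(A,\Z)\mid(v,v^c)\in\Lie\tilde N_\C\}.
\]
The map $v\mapsto(v,v^c)$ identifies $\Lambda$ with the $\kappa$-invariant part of
$H_1(\tilde N,\Z)$. This is $H_1(A_0(\R)^\circ,\Z)$, which has rank $\dim A_0$. Since
$\Lambda$ is saturated in $H_1(A,\Z)$, the stated equivalence follows.

By Lemma \ref{lemmin}, the image of $\alpha_*$ has finite index in $H_1(A,\Z)$. Hence
$r(L,\nabla)=2g-\dim A_0$. Lemma \ref{lemfin} gives $\dim A_0\leq g$. It also shows that,
if $A_0\neq0$, then $A$ and $A^c$ have a common isogeny factor. \qed

\subsection{Complements}

\begin{corollary}\label{corloop}
Let $X$ be smooth and projective, with a simple Albanese variety $A$ of dimension $g$, and
suppose that $(L,\nabla)$ is not torsion. The classes $\gamma$ such that $|\rho(\gamma)|$
is algebraic form a group of rank at most $g$. If $A$ is not isogenous to $A^c$, they are
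all torsion.
\end{corollary}

\begin{proof}
By Proposition \ref{prop0} the genus is positive. By Lemma \ref{lemmin}, $A_G$ is then
isogenous to $A$. As $H_1(X,\Z)$ has rank $2g$, Theorem \ref{thA} gives both claims.
\end{proof}

\subsubsection{}
The bounds in {\bf A} and in Corollary \ref{corloop} are attained for every $g$. Let $X$
be a geometrically simple abelian variety of dimension $g$ over $\Qb\cap\R$, and
$\omega\neq0$ an invariant form over this field. The connection $(\cO_X,d+\omega)$ is not
torsion, so it has genus $g$. The classes on which complex conjugation acts by $-1$ form a
group of rank $g$. On them the periods of $\omega$ are purely imaginary, so $|\rho|=1$.

\section{Vanishing of the arithmetic Atiyah class on arbitrary smooth varieties}
\label{secB}

\subsection{Unitary connections of rank one}

\begin{theorem}\label{thB}
For a line bundle with integrable connection on a smooth variety over $\Qb$, the
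following conditions are equivalent:

\emph{(i)} $|\rho(\gamma)|=1$ for all $\gamma$;

\emph{(ii)} $|\rho(\gamma)|$ is algebraic for all $\gamma$;

\emph{(iii)} there is an isomorphism \eqref{elem} in which all $a_j$ are real algebraic
numbers.
\end{theorem}

\begin{proof}
The periods of $\dlog u_j$ lie in $2\pi i\Z$, so (iii) implies (i), which implies (ii).

Assume (ii). Then $r(L,\nabla)=0$, so the genus is zero by Theorem \ref{thA}. Proposition
\ref{prop0} gives \eqref{elem} with $a_j\in\Qb$. Put
$\theta=\sum\operatorname{Im}(a_j)\dlog u_j$ and write
$\int_\gamma\theta=2\pi i\,b(\gamma)$. The number $b(\gamma)$ is real algebraic, and
$|\rho(\gamma)|^n=e^{2\pi b(\gamma)}$. By the Gelfond--Schneider theorem, $b(\gamma)=0$
for all $\gamma$. Lemma \ref{lemres}(ii) gives $\theta=0$, so each $a_j$ may be replaced by
its real part.
\end{proof}

If $e$ is the trivialization of $L^{\otimes n}$ in (iii), the flat metrics are given by
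\[
\log\|e\|=\operatorname{Re}f+\sum_j a_j\log|u_j|+\text{constant}.
\]

\subsection{The kernel of $\hat c_1^H$}

We return to the notation of 0.1. For $\sigma\in\Sigma$, let $X_\sigma$ be the variety over
$\Qb$ obtained from $X$ by $\sigma$. Let $Z_\Sigma(X)$ be the group of forms
$\theta\in\Gamma(X,\Omega^1_{X/K})$ such that, for every $\sigma\in\Sigma$,
\[
\theta_\sigma\in d\,\cO(X_\sigma)+(\Qb\cap\R)\cdot\dlog\cO(X_\sigma)^* ,
\]
where the last term denotes the span over $\Qb\cap\R$.

\begin{theorem}\label{thker}
For every smooth geometrically connected variety $X$ over $K$ there is an exact sequence
\[
0\longrightarrow\frac{Z_\Sigma(X)}{\dlog\cO(X)^*}\longrightarrow
\frac{\ker\hat c_1^H}{\pi^*\widehat{\Pic}(\Spec K)}\longrightarrow
\Pic(X)_{\rm tor}\longrightarrow0 .
\]
The group on the right is finite. The group on the left is zero if $\Gamma(X,\cO_X)=K$,
and infinite otherwise.
\end{theorem}

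\begin{proof}
An element of $\ker\hat c_1^H$ determines a pair $(L,\nabla)$ over $K$. As noted in
\cite[\S3.1]{BK}, the curvature of $\nabla_\sigma$ is both of type $(2,0)$ and purely
imaginary, so $\nabla$ is integrable. The pair is trivial exactly when $L$ has a
trivialization whose norm is constant on each $X_\sigma(\C)$, that is, when $\ol L$ comes
from $\Spec K$.

Conversely, a pair with unitary monodromy at all $\sigma\in\Sigma$ has a flat metric. The
geometric mean of this metric and of its conjugate is flat and invariant under conjugation.
So the middle group is the group of isomorphism classes of such pairs.

By Theorem \ref{thB}, a power of $L$ becomes trivial over a finite extension of $K$. Taking
the norm shows that $L$ is torsion. Every torsion line bundle occurs, because a
trivialization of $L^{\otimes n}$ defines a connection on $L$ with finite monodromy. The
pairs with $L$ trivial are the $(\cO_X,d+\theta)$, with $\theta$ determined modulo
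$\dlog\cO(X)^*$. By Theorem \ref{thB}, such a pair is integrable and unitary at all
$\sigma\in\Sigma$ if and only if $\theta\in Z_\Sigma(X)$. This proves exactness.

By the theorems of Mordell--Weil and N\'eron--Severi, a smooth projective model of $X$ has a
finitely generated Picard group. The same then holds for a common open subset, and hence for
$X$. So $\Pic(X)_{\rm tor}$ is finite.

If $\Gamma(X,\cO_X)=K$, then $\cO(X_\sigma)=\Qb$ and $Z_\Sigma(X)=0$. Otherwise $d\,\cO(X)$ is
a non-zero $K$-vector space contained in $Z_\Sigma(X)$. It meets $\dlog\cO(X)^*$ only in zero,
by Lemma \ref{lemres}(ii).
\end{proof}

\subsection{Linear independence on projective varieties}

Let $X$ be smooth and projective over $\Qb$. A line bundle $L\in\Pic^0(X)$ has a connection
$\nabla_0$ over $\Qb$, and a unique connection $\nabla^{\rm u}_L$ over $\C$ with unitary
monodromy. The class
\[
c(L):=[\nabla_L^{\rm u}-\nabla_0]\in
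\Gamma(X,\Omega^1_X)_\C\,/\,\Gamma(X,\Omega^1_X)
\]
does not depend on $\nabla_0$. Assertion {\bf BK1} says that $c(L)\neq0$ unless $L$ is
torsion.

\begin{corollary}\label{corlin}
If $L_1,\dots,L_m$ are linearly independent in $\Pic^0(X)\otimes\Q$, then
$c(L_1),\dots,c(L_m)$ are linearly independent over $\Qb\cap\R$.
\end{corollary}

\begin{proof}
Trivialize the $L_i$ by sections $s_i$ on a dense open subset $U$, and write
$\nabla^{\rm u}_{L_i}s_i=s_i\otimes\theta_i$. Suppose that $\sum b_ic(L_i)=0$ with
$b_i\in\Qb\cap\R$. The closed form $\theta=\sum b_i\theta_i$ is then defined over $\Qb$, and
its periods are purely imaginary. Theorem \ref{thB}, applied to $(\cO_U,d+\theta)$, gives
$\theta=df+\sum a_j\dlog u_j$. By Lemma \ref{lemres}(i),
$\sum b_i\dv s_i=\sum a_j\dv u_j$ on $X$. Hence $\sum b_i[L_i]=0$ in $\Pic(X)\otimes\Qb$, and
all $b_i$ vanish.
\end{proof}

The field $\Qb\cap\R$ cannot be replaced by $\Qb$. On an elliptic curve with multiplication by
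$\Z[i]$ we have $c([i]^*L)=i\,c(L)$, although $L$ and $[i]^*L$ are independent when $L$ is not
torsion.

\section{Vector bundles of higher rank}\label{secR}

\subsection{Eigenbundles of abelian schemes}

Consider the curves $y^5=z(z-1)(z-t)$, of genus $4$ (see \cite{dJN}). The field $\Q(\zeta_5)$
splits their first de Rham cohomology into four connections of rank two, with Hodge numbers
$(2,0)$, $(1,1)$, $(1,1)$ and $(0,2)$. The first is unitary. Its monodromy is infinite, since
the four local systems are Galois conjugate and the family is not isotrivial. The local
monodromies are finite, so this connection extends to a projective cover of the $t$-line. Thus
unitarity alone does not force finiteness in rank two.

\begin{theorem}\label{thR}
Let $\mathcal A\to X$ be an abelian scheme over a smooth variety over $\Qb$, on which a CM field
$F$ acts up to isogeny. Let $E\subset\mathcal H^1_{\rm dR}(\mathcal A/X)$ be the eigenbundle for
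an embedding $\tau:F\to\Qb$, with its Gauss--Manin connection. Assume one of the following:

\emph{(a)} $E$ has rank two;

\emph{(b)} the identity component of the Zariski closure of the monodromy of $E$ is irreducible
and preserves a non-degenerate bilinear form.

Suppose that, for some $x\in X(\Qb)$, the monodromy preserves a non-degenerate hermitian form
$h$ on $E_x\otimes\C$ which takes algebraic values on $E_x$. Then the monodromy of $E$ is finite.
\end{theorem}

In the example above, it follows that no flat metric is algebraic at any algebraic point
$t\neq0,1$.

The form $h$ gives a proportionality between periods of $\mathcal A_x$ and periods of its
conjugate. We show that the factor of proportionality is algebraic. The relation is then linear,
and Theorem \ref{AST} applies.

\subsection{Periods, monodromy and complex conjugation}

\subsubsection{}\label{conj}
Let $Y$ be smooth and projective, $H=H^n(Y,\Q)$, and
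$\varpi:H^n_{\rm dR}(Y)\otimes\C\to H_\C$ the comparison isomorphism. We identify $H^n(Y^c,\Q)$
with $H$ by $y\mapsto y^c$. This exchanges the Hodge types $(p,q)$ and $(q,p)$. The comparison
isomorphism $\varpi'$ of $Y^c$ satisfies
\[
\varpi'(v^c)=\ol{\varpi(v)},
\]
where the bar is conjugation with respect to $H_\R$.

Let $\MT\subset{\rm GL}(H)\times{\rm GL}(H)$ be the Mumford--Tate group of
$H^n(Y)\oplus H^n(Y^c)$. It is defined over $\Q$. If $t(z)$ acts on $H^{p,q}(Y)$ by $z^{p-q}$,
then
\begin{equation}\label{torus}
(t(z),t(z)^{-1})\in\MT(\C)\qquad\text{for all }z\in\C^* .
\end{equation}

\subsubsection{}\label{mono}
Suppose that $Y$ is the fiber at $x\in X(\Qb)$ of a smooth projective family over $X$. Let
$M\subset{\rm GL}(H)$ be the identity component of the Zariski closure of the monodromy group.
Let $\Gamma$ be the intersection of the monodromy group with $M$. It has finite index, and is
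Zariski dense in $M$. We use three standard facts.
\begin{enumerate}
\item[(i)] $M$ is semisimple \cite[4.2.9]{D71}.
\item[(ii)] $\End_\Gamma(H)$ is a Hodge substructure of $\End(H)$. This is the theorem of the
fixed part \cite[4.1.2]{D71}, on a finite cover of $X$.
\item[(iii)] $\varpi^{-1}M_\C\,\varpi$ is defined over $\Qb$. Indeed, the Gauss--Manin
connection is regular, so this is the identity component of its differential Galois group, whose
formation commutes with the extension $\Qb\subset\C$ \cite[\S1]{Ka}.
\end{enumerate}

\begin{lemma}\label{lemlin}
Let $B$ be an abelian variety and $\varpi$ the comparison isomorphism of $H^1(B)$. A linear form
with algebraic coefficients in the matrix entries which vanishes at $\varpi$ also vanishes at
$g\varpi$, for every complex point $g$ of the Mumford--Tate group of $H^1(B)$.
\end{lemma}

\begin{proof}
The relation reads $\sum_{i=1}^m\omega_i(\gamma_i)=0$, where $(\gamma_i)$ is a basis of
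$H_1(B,\Z)$ and the $\omega_i$ are invariant forms on $B^\#$. Apply Theorem \ref{AST} to
$(B^\#)^m$, the kernel of $(\omega_i)$, and $u=(\gamma_i)$. Let $G'$ be the resulting subgroup
and $B'$ its image in $B^m$. The space $H_1(G',\Q)=H_1(B',\Q)$ contains $u$. It is a Hodge
substructure of $H_1(B,\Q)^m$, so it is stable under the Mumford--Tate group. Its complex span
lies in $\Lie G'_\C$, which is killed by $(\omega_i)$.
\end{proof}

\subsection{Proof of Theorem \ref{thR}}

We use the above notation with $Y=A:=\mathcal A_x$ and $n=1$. Write
$H_\C=\bigoplus_{\tau'}H_{\tau'}$ for the eigenspaces of $F$, so that
$H_\tau=\varpi(E_x\otimes\C)$. These spaces are defined over $\Qb$ for the rational structure
$H$. They are stable under $\Gamma$ and under both projections of $\MT$.

Let $m$ be the rank of $E$, and suppose that its monodromy is infinite. In case (a), $M$ acts on
$H_\tau$ through ${\rm SL}_2$ by \ref{mono}(i). So (b) holds in all cases.

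\subsubsection{The period relation}
By \ref{mono}(iii), the invariant bilinear form $b$ may be chosen over $\Qb$ on $E_x$. Taking $h$
antilinear in the second variable, define an antilinear bijection $j$ of $E_x\otimes\C$ by
$b(u,jv)=h(u,v)$. It preserves $E_x$ and commutes with $\Gamma$. The formula
\begin{equation}\label{rel}
\iota(\varpi'(v^c))=\varpi(jv)
\end{equation}
therefore defines a $\C$-linear $\Gamma$-equivariant isomorphism
$\iota:H_{\ol\tau}\to H_\tau$. By Schur's lemma, $\Hom_\Gamma(H_{\ol\tau},H_\tau)$ is a line. So
$\iota=\lambda\iota_0$, where $\lambda\in\C^*$ and $\iota_0$ is defined over $\Qb$ for the
rational structure $H$.

\subsubsection{The scalar $\lambda$ is algebraic}
Consider the $F$-line $D=\bigwedge_F^mH$. It is a Hodge substructure of $H^m(A,\Q)$, with
$D_\C=\bigoplus_{\tau'}\bigwedge^mH_{\tau'}$. If the summand $\tau'$ has type $(p,q)$ for $A$,
then the summand $\ol{\tau'}$ has type $(q,p)$ for $A$, hence type $(p,q)$ for $A^c$. Therefore
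any $F$-antilinear bijection $\epsilon$ of $D$ is an isomorphism of Hodge structures from
$D\subset H^m(A^c,\Q)$ to $D\subset H^m(A,\Q)$.

By Deligne's theorem \cite[2.9, 2.11]{D82}, morphisms of Hodge structures between cohomology
groups of abelian varieties over $\Qb$ respect de Rham cohomology over $\Qb$. We apply this to
$\epsilon$, extended by zero on a Hodge complement. For a generator $e$ of $\bigwedge^mE_x$ we get
\[
\epsilon(\varpi'(e^c))\in\Qb^*\cdot\varpi(e).
\]
By \eqref{rel}, the same holds with $\bigwedge^m\iota=\lambda^m\bigwedge^m\iota_0$ in place of
$\epsilon$. Both $\epsilon$ and $\bigwedge^m\iota_0$ are defined over $\Qb$ for the structure $H$.
So $\lambda^m\in\Qb$, and $\iota$ itself is defined over $\Qb$.

\subsubsection{Conclusion}
As $v$ runs through $E_x$, \eqref{rel} is now a system of linear relations with algebraic
coefficients between the entries of $\varpi\oplus\varpi'$. Lemma \ref{lemlin}, for
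$B=A\times A^c$, gives $\iota g'=g\iota$ on $H_{\ol\tau}$ for all $(g,g')\in\MT(\C)$.

Let $s\in{\rm Gal}(\Qb/\Q)$. Since $F$ is a CM field, the conjugate $\iota_s$ of $\iota$ by $s$ is
an isomorphism $H_{\ol{s\tau}}\to H_{s\tau}$. As $\MT$ is defined over $\Q$, we still have
$\iota_sg'=g\iota_s$. By \eqref{torus}, $\iota_s$ exchanges the types $(1,0)$ and $(0,1)$ of $A$.

On the other hand, $\iota_s$ spans the line $\Hom_\Gamma(H_{\ol{s\tau}},H_{s\tau})$. By
\ref{mono}(ii) this line is stable under the Hodge decomposition, so $\iota_s$ has a single Hodge
type. But it has type $(-1,1)$ on the $(1,0)$-part of $H_{\ol{s\tau}}$, and type $(1,-1)$ on the
$(0,1)$-part. One of these two parts is therefore zero.

As $s$ varies, we find that every $H_{\tau'}$ has a single Hodge type. So $\Gamma$ preserves the
Hodge decomposition of $H$. It also preserves a polarization and a lattice, and is therefore
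finite. This is a contradiction. \qed

\section{Conditional complements}\label{secP}

In this section only, we assume the following statement.

\smallskip\noindent{\bf P}: \emph{let $Y$ be a smooth projective variety over $\Qb$, not
necessarily connected, and $S$ a finite, possibly empty, subset of $Y(\Qb)$. Let $\varpi$ be the
comparison isomorphism of $H^n(Y,S)$. A polynomial over $\Qb$ in the matrix entries which vanishes
at $\varpi$ also vanishes at $g\varpi$, for every complex point $g$ of the Mumford--Tate group of
$H^n(Y,S)$.}

\smallskip
By duality, the same then holds in homology.

\subsection{The field of definition of the unitary connection}

Let $B$ be an abelian variety over $\Qb$ and $p\in B(\Qb)$. Let $\varsigma(p)$ be the unique lift
of $p$ to the maximal compact subgroup of $B^\#(\C)$, and $B_p$ the identity component of the
Zariski closure of $\Z p$. For $B=\Pic^0_X$ and $p=[L]$, the point $\varsigma(p)$ is the class of
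$(L,\nabla^{\rm u}_L)$ \cite[B.6--B.7]{BK}.

\begin{theorem}\label{thT}
Assume {\bf P}. The field $\Qb(\varsigma(p))$ has transcendence degree $\dim B_p$.
\end{theorem}

\begin{proof}
The lift $\varsigma$ is additive and functorial, and multiplication by a positive integer on
$B^\#$ is finite. So we may suppose that $\Z p$ is Zariski dense in $B\neq0$.

Put $V=H_1(B,\Q)=H_1(B^c,\Q)$, and let $W$ be the vector subgroup of $B^\#$. Let
$\varpi:\Lie B^\#_\C\to V_\C$ and $\varpi'$ be the comparison isomorphisms of $B$ and $B^c$. Then
\[
V_\C=F^0\oplus\ol{F^0}=\varpi(W_\C)\oplus\varpi'(W^c_\C).
\]
Write ${\rm pr}$ for the projection onto the first summand.

Choose $P\in B^\#(\Qb)$ above $p$, and a logarithm $\ell\in V_\C$ of $P$. The vector
$\ell-{\rm pr}(\ell-\ol\ell)$ is real. Hence
\[
\varsigma(p)=P-\xi,\qquad\xi:=\varpi^{-1}{\rm pr}(\ell-\ol\ell)\in W_\C .
\]
We must show that no non-zero polynomial over $\Qb$ on $W$ vanishes at $\xi$.

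Consider $T=H_1(B\times B^c,\{0,(p,p^c)\};\Q)$, an extension of $\Q(0)$ by $V\oplus V$. In suitable
bases, the non-trivial entries of its comparison isomorphism are those of $\varpi$ and $\varpi'$
and, up to sign, the coordinates of $(\ell,\ol\ell)$. The vector $\xi$ is a rational function of
these entries over $\Qb$, whose denominator involves only $\varpi$ and $\varpi'$.

We use the standard description of the unipotent radical of the Mumford--Tate group of $T$ (compare
\cite{An}). It is the kernel of the action on $V\oplus V$. It acts on $(\ell,\ol\ell)$ by the
translations of a rational subspace of $V\oplus V$. Being normal, this subspace is a Hodge
substructure, say $H_1(B',\Q)$ with $B'\subset B\times B^c$. The group acts on $T/H_1(B',\Q)$ through
a reductive quotient, so this mixed Hodge structure splits. Thus $(p,p^c)$ is torsion modulo $B'$,
and $B'\to B$ is surjective.

Every $w\in F^0$ therefore lifts to some $(w,w')\in F^0H_1(B',\C)$. Here $w'\in\ol{F^0}$, because
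$\ol{F^0}$ is the Hodge filtration of $B^c$. Translation by $(w,w')$ changes $\xi$ into
$\xi+\varpi^{-1}w$. By {\bf P}, a polynomial over $\Qb$ vanishing at $\xi$ vanishes on all of $W_\C$.
\end{proof}

This settles, under {\bf P}, the additive case of the splitting problem studied in
\cite{Be95,Be98}.

\begin{corollary}
Assume {\bf P}. Let $G$ be an extension over $\Qb$ of $B$ by a vector group. If an algebraic point
of the maximal compact subgroup of $G(\C)$ lies above $p$, then $G$ splits over $B_p$.
\end{corollary}

\begin{proof}
We may again suppose that $\Z p$ is dense in $B$. The group $G$ is the push-out of $B^\#$ by a linear
map $\phi$ on $W$, and the given point is the image of $\varsigma(p)$. So $\phi(\xi)$ is algebraic,
which forces $\phi=0$.
\end{proof}

\subsection{Gauss--Manin connections}

\begin{theorem}
Assume {\bf P}. Let $E$ be a subconnection, defined over $\Qb$, of the Gauss--Manin connection of a
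smooth projective family over a smooth variety $X$. Suppose that, for some $x\in X(\Qb)$, the
monodromy preserves a non-degenerate hermitian form $h$ on $E_x\otimes\C$ which takes algebraic values
on $E_x$. Then the monodromy of $E$ is finite.
\end{theorem}

\begin{proof}
We use the notation of \ref{conj} and \ref{mono}. In the semisimple Lie algebra $\mathfrak m_\C$ of
$M_\C$, let $\mathfrak a$ be the ideal complementary to the kernel of the action on $E_x\otimes\C$.
It is a sum of simple ideals, so it is defined over $\Qb$ for the de Rham structure. We must show that
$\mathfrak a=0$.

\emph{Two real structures.} Since $\Gamma$ preserves $h$, the map $\vartheta:a\mapsto-a^*$ is an
antilinear involutive automorphism of the Lie algebra $\mathfrak a\subset\End(E_x\otimes\C)$, and it
commutes with $\Gamma$. Hence $a\mapsto\ol{\vartheta a}$ is a $\Gamma$-equivariant linear embedding of
Lie algebras $\mathfrak a\to\mathfrak m_\C$. Distinct simple ideals of $\mathfrak m_\C$ are
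non-isomorphic irreducible $\Gamma$-modules. So this embedding is a scalar on each simple ideal of
$\mathfrak a$, and the scalar is $1$ because brackets are preserved. Thus $\vartheta a=\ol a$.

As $h$ is algebraic, $\vartheta$ preserves the de Rham $\Qb$-structure. It follows that $\mathfrak a$
is spanned by elements $a=\varpi v\varpi^{-1}$ with $v$ defined over $\Qb$ and $a=\ol a$.

\emph{Application of {\bf P}.} For such an element,
$\varpi v\varpi^{-1}=\varpi'v^c\varpi'^{-1}$. Hypothesis {\bf P} for $Y\sqcup Y^c$ gives
\[
gag^{-1}=g'ag'^{-1}\qquad\text{for all }(g,g')\in\MT(\C).
\]
These equations define a subspace of $\End(H_\C)$ which is defined over $\Q$. By \eqref{torus}, it has
type $(0,0)$.

Let $\mathfrak n\subset\mathfrak m$ be the smallest rational subspace with
$\mathfrak a\subset\mathfrak n_\C$. It is stable under $\Gamma$ and has type $(0,0)$. A flat
polarization of $\End(H)$ is therefore definite on $\mathfrak n$. Since $\Gamma$ also preserves a
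lattice, it acts on $\mathfrak n$ through a finite group. The connected group $M$ then acts trivially,
so $\mathfrak n$ is central in $\mathfrak m$. Hence $\mathfrak n=0$.
\end{proof}

\end{document}
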